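\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exact asymptotics of the localization error\\ for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a nonlinear stochastic heat equation on $\R$ driven by space-time white noise, and let $u_L$ solve the same equation on $[-L,L]$ with Dirichlet, mixed or Neumann boundary conditions. Candil, Dalang and Sanz-Sol\'e bounded the $L^p(\Omega)$-norm of $u(t,x)-u_L(t,x)$ by a multiple of $\exp(-(L-|x|)^2/(8t))$. Under the same hypotheses, we replace $8t$ by $4t$ and find the polynomial pre-factor. It is $L^{-1}$ in general, and $L^{-3/2}$ when the initial condition is compatible with the boundary conditions. Lower bounds that allow any Lipschitz drift show that both rates are optimal. For autonomous $C^1$ coefficients and initial conditions with limits at infinity, the normalized error converges in law, with all its moments. The limit is a constant or Gaussian multiple of the partition function of a continuum directed polymer, and it is independent of the driving noise.
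\end{abstract}

\section{Introduction}\label{s1}

This paper identifies the size, and the limit in law, of the error made when the stochastic heat equation on $\R$ is replaced by the same equation on a long interval $D_L=[-L,L]$. Let $\cL=\partial_t-\partial_x^2$, let $W$ be a space-time white noise, and let $u$ solve
\begin{equation}\label{spde}
\begin{cases}
\cL u(t,x)=\sigma(t,x,u(t,x))\,\dot W(t,x)+b(t,x,u(t,x)), &(t,x)\in\,]0,T]\times\R,\\
u(0,x)=u_0(x), &x\in\R.
\end{cases}
\end{equation}
Let $u_L$ solve this equation on $]0,T]\times D_L$, with the same $W$, $\sigma$, $b$ and $u_0$, under one of the following boundary conditions:
\begin{description}
\item[\rm Dbc] (Dirichlet) $u_L(t,\pm L)=0$;
\item[\rm Mbc] (mixed) $u_L(t,-L)=0$ and $\partial_xu_L(t,L)=0$;
\item[\rm Nbc] (Neumann) $\partial_xu_L(t,\pm L)=0$.
\end{description}
The difference $u-u_L$ is the \emph{localization error}. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For Lipschitz coefficients and bounded $u_0$, Candil, Dalang and Sanz-Sol\'e \cite[Theorem 3.1]{CDS} proved that
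\begin{equation}\label{old}
\|u(t,x)-u_L(t,x)\|_p\le c\,(1+\|u_0\|_\infty)\,e^{-\xi^2/8},\qquad \xi=\frac{L-|x|}{\sqrt t}.
\end{equation}
Under the same hypotheses, Theorem \ref{t1} below gives, for $p\ge2$,
\begin{equation}\label{new}
\|u(t,x)-u_L(t,x)\|_p\le Ce^{Cp^2t}\left[\frac{\|u_0\|_\infty}{1+\xi}+\frac{\sqrt p\,(1+\|u_0\|_\infty)\,t^{1/4}}{(1+\xi)^{3/2}}\right]e^{-\xi^2/4}.
\end{equation}
Theorem \ref{t3} shows that the exponent and both powers of $1+\xi$ are optimal. Theorem \ref{t2} gives the exact asymptotic behavior for autonomous $C^1$ coefficients: after normalization, the error converges in law to a multiple of the fundamental solution of a \emph{linear} stochastic heat equation, driven by a new white noise.

Localization errors for linear SPDEs were estimated by Gerencs\'er and Gy\"ongy \cite{GG1,GG2}, with a view to numerical schemes. For the nonlinear heat equation they were studied in Candil's thesis \cite{Ca} and in \cite{CDS}; convergence on growing domains is also used in statistics \cite{AG}. In \cite[Section 5]{CDS}, the exponent $\xi^2/4$ is obtained, without a decaying pre-factor, when $\sigma$ is constant or $b\equiv0$. Lower bounds are proved there in $L^2(\Omega)$ when $b\equiv0$, and the question of the pre-factor is raised in \cite[Remark 5.2]{CDS}. More recently, Radchenko \cite{Ra} obtained pathwise bounds of order $e^{-\kappa\xi^2}$, for every $\kappa<1/4$, for an equation with additive noise given by a stochastic measure in space. To our knowledge, \eqref{old} is the best earlier bound for general $\sigma$ and $b$, and no limit law was known in the nonlinear case.

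Our limit theorem has an analogue for random walks and diffusions in space-time random environments. There, the linear stochastic heat equation appears in the far tail of the transition probabilities \cite{CG,BW,DDP}, and in \cite{DDP} an independent noise is also created in the limit.

The proofs start from the decomposition of the error used in \cite{CDS}, which we read as a linear equation whose coefficients are difference quotients of $\sigma$ and $b$. This equation preserves bounds by positive solutions of the heat equation. That principle underlies the moment estimates of Chen and Dalang \cite{CD}, and we implement it with exponentially weighted norms as in \cite{FK}. The bound \eqref{new} comes from choosing the right positive solutions. We then show that the error is created in a layer of width $1/L$ and duration $1/L^2$ around the points $(0,\pm L)$, and that it travels to $(t,x)$ along straight lines. These lines have speed of order $L$, so the coefficients of the linear equation are averaged along them. We pass to the limit term by term in a series of iterated integrals, as is done for discrete polymers in \cite{AKQ}.

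Section \ref{s2} treats two explicit cases, which exhibit the two pre-factors. Section \ref{s3} contains the hypotheses and the main theorems, which are proved in Sections \ref{s4} and \ref{s5}. Lower bounds and an example are given in Section \ref{s6}. The estimates on Green's functions are proved in Section \ref{s7}, and three lemmas on linear equations in the Appendix. These last two sections use no results from the earlier ones.

\section{The deterministic and the Gaussian cases}\label{s2}

We first introduce the notation and compute the error in two cases where it is explicit. Let $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. For $y\in D_L$ and $k\in\Z$, set
\[
y_k=2kL+(-1)^ky\in[(2k-1)L,(2k+1)L].
\]
By the method of images (see \cite[Section 7]{CDS}), the Green's function on $D_L$ is
\begin{equation}\label{images}
\Gamma_L(t;x,y)=\sum_{k\in\Z}\epsilon_k\,\Gamma(t,x-y_k),
\end{equation}
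where $\epsilon_k=(-1)^k$ for Dbc, $\epsilon_k=(-1)^{\lfloor k/2\rfloor}$ for Mbc, and $\epsilon_k=1$ for Nbc. We refer to $\pm L$ as \emph{the end $\pm$}. The sign $\epsilon_\pm:=\epsilon_{\pm1}$ is $-1$ at a Dirichlet end and $1$ at a Neumann end. For $x\in D_L$ and $y\in\R$, define
\begin{equation}\label{H}
H_L^\pm(t;x,y)=1_{\{\pm y>L\}}\Gamma(t,x-y)-1_{D_L}(y)\sum_{k\ge1}\epsilon_{\pm k}\,\Gamma(t,x-y_{\pm k}).
\end{equation}
Then $H_L^++H_L^-=\Gamma(t,x-y)-1_{D_L}(y)\Gamma_L(t;x,y)$.

Let $u_0$ be a bounded Borel function. Its extension from $D_L$ by reflection is defined almost everywhere by $\tilde u_{0,L}(y_k)=\epsilon_ku_0(y)$. For $z>0$, set
\[
g_L^\pm(z)=(u_0-\tilde u_{0,L})(\pm(L+z)).
\]
Then $|g_L^\pm|\le2\|u_0\|_\infty$, and
\begin{equation}\label{g}
g_L^\pm(z)=u_0(\pm(L+z))-\epsilon_\pm u_0(\pm(L-z)),\qquad 0<z<2L.
\end{equation}

Whenever $t$ is fixed and $L\to\infty$, we write
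\begin{equation}\label{lambda}
\lambda=\frac L{2t},\qquad \tau=\frac1\lambda,\qquad \ell_\pm(s)=\pm L\Big(1-\frac st\Big)=\pm(L-2\lambda s),
\end{equation}
and we assume that $L>1$ and $\tau<t$. The boundary layers are described by the functions
\begin{equation}\label{J}
J_L^\pm(r,y)=\big(1_{\{0<z\le1\}}-\epsilon_\pm1_{\{-1\le z\le0\}}\big)\,e^{-\lambda^2r-\lambda|z|}\,1_{\{0\le r\le\tau\}},\qquad z=\pm y-L.
\end{equation}
They have disjoint supports, and $\lambda^3\iint(J_L^\pm)^2\,dy\,dr\to1/2$.

\begin{prop}\label{p0}
(a) If $\sigma\equiv b\equiv0$, then $u-u_L=P_L^++P_L^-$ on $]0,T]\times D_L$, where
\begin{equation}\label{P}
P_L^\pm(t,x)=1_{D_L}(x)\int_0^\infty\Gamma(t,L\mp x+z)\,g_L^\pm(z)\,dz .
\end{equation}
In the case Dbc with $u_0\equiv c\ne0$, we have $P_L^\pm(t,x)\sim2c\,\lambda^{-1}\Gamma(t,L\mp x)$ for fixed $(t,x)$.

(b) If $\sigma\equiv1$, $b\equiv0$ and $u_0\equiv0$, then for fixed $(t,x)$, the error is a centered Gaussian variable whose variance is equivalent to
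$\frac12\lambda^{-3}[\Gamma^2(t,L-x)+\Gamma^2(t,L+x)]$.
\end{prop}

\begin{proof}
(a) By \eqref{images}, $u_L(t,x)=\int_\R\Gamma(t,x-y)\tilde u_{0,L}(y)\,dy$, which gives the first claim. For the second, note that $g_L^\pm=2c$ on $]0,2L[$ and use Lemma \ref{lh}(b).

(b) The error is the Wiener integral of $(r,y)\mapsto(H_L^++H_L^-)(t-r;x,y)$. Apply Lemma \ref{llayer} with $s=t$ and $\eta=x$.
\end{proof}

\section{Hypotheses, notation and main results}\label{s3}

The following hypothesis is that of \cite{CDS}. We denote by $(\cF_s)$ the completed filtration of $W$.

\medskip\noindent
$(\mathbf H)$ The function $u_0$ is Borel and bounded. The functions $\sigma,b:[0,T]\times\R\times\R\times\Omega\to\R$ are jointly measurable and adapted to $(\cF_s)$. There is $K<\infty$ such that, for all values of the arguments,
\begin{gather*}
|\sigma(s,y,v)-\sigma(s,y,v')|+|b(s,y,v)-b(s,y,v')|\le K|v-v'|,\\
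|\sigma(s,y,v)|+|b(s,y,v)|\le K(1+|v|).
\end{gather*}

All space-time random fields below are jointly measurable and adapted, and stochastic integrals that depend on parameters are taken in such versions. For a random field $v$, put
\[
\Xi_v(ds,dy)=\sigma(s,y,v(s,y))\,W(ds,dy)+b(s,y,v(s,y))\,ds\,dy .
\]
The solution $u_L$ is defined by
\begin{equation}\label{mild}
u_L(t,x)=\int_{D_L}\Gamma_L(t;x,y)u_0(y)\,dy+\int_0^t\!\!\int_{D_L}\Gamma_L(t-s;x,y)\,\Xi_{u_L}(ds,dy),
\end{equation}
and $u$ by the same formula with $\R$ and $\Gamma$ in place of $D_L$ and $\Gamma_L$. These solutions exist, are unique, and have moments of all orders that are bounded in $(t,x)$ \cite[Theorem 4.2.1]{DS}. We use Burkholder's inequality in the following form (see \cite[Chapter 4]{Kh}):
\begin{equation}\label{bdg}
\Big\|\iint\phi\,dW\Big\|_p\le2\sqrt p\,\Big(\iint\|\phi(s,y)\|_p^2\,dy\,ds\Big)^{1/2},\qquad p\ge2 .
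\end{equation}

For $\gamma\ge0$ and $d\in\R$, let
\[
h_\gamma(t,d)=\int_0^\infty z^\gamma\,\Gamma(t,d+z)\,dz .
\]
As in \cite{CDS}, we take $L_0=0$ for Dbc and Mbc, and we fix any $L_0>0$ for Nbc.

\begin{thm}\label{t1}
Assume $(\mathbf H)$. There is $C=C(K,L_0)$ such that for all $p\ge2$, $L>L_0$ and $(t,x)\in\,]0,T]\times D_L$,
\begin{multline}\label{main}
\|u(t,x)-u_L(t,x)\|_p\le Ce^{Cp^2t}\sum_\pm\Big[\int_0^\infty\Gamma(t,L\mp x+z)\,|g_L^\pm(z)|\,dz\\
+\sqrt p\,(1+\|u_0\|_\infty)\,h_{1/2}(t,L\mp x)\Big].
\end{multline}
In particular, \eqref{new} holds.
\end{thm}

We call the end $\pm$ \emph{compatible} if, for every $\kappa>0$,
\begin{equation}\label{comp}
\int_0^\infty e^{-\kappa Lz}\,|g_L^\pm(z)|\,dz=o(L^{-3/2}),\qquad L\to\infty .
\end{equation}
By \eqref{g}, a Neumann end is compatible if $u_0$ is uniformly H\"older continuous of some order greater than $1/2$. Any end is compatible if $u_0(y)=o(|y|^{-1/2})$ at infinity. Since $\Gamma(t,d+z)\le\Gamma(t,d)e^{-dz/(2t)}$, at a compatible end we have, for fixed $(t,x)$,
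\begin{equation}\label{comp2}
\int_0^\infty\Gamma(t,L\mp x+z)\,|g_L^\pm(z)|\,dz=o(L^{-3/2})\,\Gamma(t,L\mp x).
\end{equation}
So the error at $(t,x)$ is always $O(L^{-1})\,\Gamma(t,L-|x|)$, and it is $O(L^{-3/2})\,\Gamma(t,L-|x|)$ if both ends are compatible.

For a limit theorem, the data must have some homogeneity at infinity.

\medskip\noindent
$(\mathbf H')$ Hypothesis $(\mathbf H)$ holds, $\sigma=\sigma(v)$ and $b=b(v)$ are nonrandom $C^1$ functions of the solution only, and the limits $c_\pm=\lim_{y\to\pm\infty}u_0(y)$ exist.
\medskip

Let $U^\pm$ be the solution of \eqref{spde} with constant initial condition $c_\pm$, and set
\[
\bar\alpha_\pm(s)=\big(E[\sigma'(U^\pm(s,0))^2]\big)^{1/2},\qquad\bar\beta_\pm(s)=E[b'(U^\pm(s,0))].
\]
Take space-time white noises $W^\pm$ and standard Normal variables $N^\pm$ such that $W$, $W^+$, $W^-$, $N^+$, $N^-$ are independent. Let $G^\pm$ be the solution of
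\begin{equation}\label{limit}
\cL G^\pm=\bar\alpha_\pm(t)\,G^\pm\,\dot W^\pm+\bar\beta_\pm(t)\,G^\pm,\qquad G^\pm(0,\cdot)=\delta_0,
\end{equation}
given by Lemma \ref{lgr}, and let $Z^\pm=G^\pm/\Gamma$. Up to its mean $\exp\int_0^t\bar\beta_\pm$, the variable $Z^\pm(t,x)$ is the normalized partition function of the continuum directed polymer \cite{ACQ,AKQ} with time-dependent inverse temperature $\bar\alpha_\pm$. Finally, set
\begin{equation}\label{nu}
(\nu_\pm,X^\pm)=
\begin{cases}
\big(1,\ (1-\epsilon_\pm)\,c_\pm\big)&\text{if the end $\pm$ is not compatible},\\[2pt]
\big(\tfrac32,\ \sigma(c_\pm)N^\pm/\sqrt2\,\big)&\text{if the end $\pm$ is compatible}.
\end{cases}
\end{equation}

\begin{thm}\label{t2}
Assume $(\mathbf H')$ and fix $t\in\,]0,T]$. There are random variables $Y_L^\pm(x)$ such that
\begin{equation}\label{split}
u(t,x)-u_L(t,x)=\sum_\pm\Big(\frac{2t}L\Big)^{\nu_\pm}\,\Gamma(t,L\mp x)\,Y_L^\pm(x),\qquad x\in D_L,
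\end{equation}
and the following holds as $L\to\infty$. For each $x\in\R$ and $p<\infty$, $\|Y_L^\pm(x)\|_p$ stays bounded, and
\[
(Y_L^+,\,Y_L^-,\,W)\longrightarrow\big(X^+Z^+(t,\cdot),\ X^-Z^-(t,\cdot),\ W\big)
\]
in the sense of finite-dimensional distributions. In particular, if $x\ne0$ and $\pm$ is the sign of $x$, then
\begin{equation}\label{onept}
\Big(\frac L{2t}\Big)^{\nu_\pm}\,\frac{u(t,x)-u_L(t,x)}{\Gamma(t,L-|x|)}\longrightarrow X^\pm Z^\pm(t,x)
\end{equation}
in law, and all moments and absolute moments converge.
\end{thm}

\begin{remark}
(a) The limit in \eqref{onept} is not identically zero at a Dirichlet end with $c_\pm\ne0$, nor at a compatible end with $\sigma(c_\pm)\ne0$. In the remaining cases $X^\pm=0$, and we do not identify the exact order of the error.

(b) At $x=0$, both ends appear in \eqref{split} with the same Gaussian factor. Their contributions are asymptotically independent.

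(c) The error is a function of $W$, while its limit is independent of $W$. Hence the left-hand side of \eqref{onept} does not converge in probability, unless the limit is deterministic.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{s4}

In this section, $C$ depends only on $K$ and $L_0$. We begin with a quantitative form of \cite[Lemma 4.1]{CDS}.

\begin{lemma}\label{lmom}
For $p\ge2$ and $L>L_0$, both $\|u(t,x)\|_p$ and $\|u_L(t,x)\|_p$ are at most $(1+2\|u_0\|_\infty)\,e^{Cp^2t}$.
\end{lemma}

\begin{proof}
By \cite[Lemma 7.2]{CDS}, $\Gamma_L\ge0$, $\int_{D_L}\Gamma_L(r;x,y)\,dy\le1$ and $\int_{D_L}\Gamma_L^2(r;x,y)\,dy\le C(1+r^{-1/2})$. For $\theta\ge1$, the number $m=\sup_{t,x}e^{-\theta t}\|u_L(t,x)\|_p$ is finite. By \eqref{mild} and \eqref{bdg},
\[
m\le\|u_0\|_\infty+K(1+m)\Big[C\sqrt p\,\Big(\int_0^\infty e^{-2\theta r}(1+r^{-1/2})\,dr\Big)^{1/2}+\frac1\theta\Big].
\]
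The bracket is at most $C\sqrt p\,\theta^{-1/4}$. If $\theta$ is a large multiple of $p^2$, we get $m\le\|u_0\|_\infty+(1+m)/2$, which is the claim. The proof for $u$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose random fields $\alpha_L,\beta_L$, bounded by $K$ and equal to $0$ for $y\notin D_L$, such that on $]0,T]\times D_L$,
\begin{equation}\label{ab}
\sigma(s,y,u)-\sigma(s,y,u_L)=\alpha_L\cdot(u-u_L),\qquad b(s,y,u)-b(s,y,u_L)=\beta_L\cdot(u-u_L).
\end{equation}
One may take the difference quotients, with $0/0=0$. Let $\cA_L$ and $\cS_L$ be the operators \eqref{A} with these coefficients. Let $\hat u_L$ be equal to $u_L$ on $D_L$ and to $u$ elsewhere, and set
\begin{equation}\label{R}
R_L^\pm(t,x)=1_{D_L}(x)\int_0^t\!\!\int_\R H_L^\pm(t-s;x,y)\,\Xi_{\hat u_L}(ds,dy).
\end{equation}
Put $f_L=\sum_\pm(P_L^\pm+R_L^\pm)$ and $v_L=f_L+\cA_L[(u-u_L)1_{D_L}]$. Subtracting the equations for $u$ and $u_L$, we find that $v_L=u-u_L$ on $]0,T]\times D_L$. Hence $v_L=f_L+\cA_Lv_L$ on $]0,T]\times\R$. Since $\|v_L\|_p$ is bounded, Lemma \ref{lgr}(c) gives
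\begin{equation}\label{repr}
u-u_L=\sum_\pm\big(\cS_LP_L^\pm+\cS_LR_L^\pm\big)\qquad\text{on }]0,T]\times D_L .
\end{equation}

Let $x\in D_L$ and $d=L\mp x\ge0$. By \eqref{bdg} and Lemmas \ref{lmom}, \ref{lH} and \ref{lh}(c),
\[
\|R_L^\pm(t,x)\|_p\le C(1+\|u_0\|_\infty)\,e^{Cp^2t}(1+\sqrt t)\,\big[\sqrt p\,h_{1/2}(t,d)+h_2(t,d)\big].
\]
Lemma \ref{lh}(a) gives $h_2(t,d)\le Ct^{3/4}h_{1/2}(t,d)$, and the factors $1+\sqrt t$ and $1+t^{3/4}$ can be absorbed in the exponential. Therefore
\begin{equation}\label{Rb}
\|R_L^\pm(t,x)\|_p\le C\sqrt p\,(1+\|u_0\|_\infty)\,e^{Cp^2t}\,h_{1/2}(t,L\mp x).
\end{equation}
This holds for all $x\in\R$, because $R_L^\pm$ vanishes outside $D_L$.

For $\phi\ge0$, the function $(t,x)\mapsto\int_0^\infty\Gamma(t,L\mp x+z)\phi(z)\,dz$ equals $\int\Gamma(t,x-y)\,\mu(dy)$, where $\mu$ is the image of $\phi(z)\,dz$ under $z\mapsto\pm(L+z)$. We may thus apply Lemma \ref{lgr}(b), with $\phi=|g_L^\pm|$ and with $\phi(z)=\sqrt z$ (if $g_L^\pm=0$, then $P_L^\pm=0$). This yields
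\begin{align}
\|\cS_LP_L^\pm(t,x)\|_p&\le2e^{Cp^2t}\int_0^\infty\Gamma(t,L\mp x+z)\,|g_L^\pm(z)|\,dz,\label{SP}\\
\|\cS_LR_L^\pm(t,x)\|_p&\le C\sqrt p\,(1+\|u_0\|_\infty)\,e^{Cp^2t}\,h_{1/2}(t,L\mp x).\label{SR}
\end{align}
With \eqref{repr}, this proves \eqref{main}. The integral in \eqref{SP} is at most $2\|u_0\|_\infty h_0(t,L\mp x)$, so \eqref{new} follows from Lemma \ref{lh}(a).
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

Fix $t\in\,]0,T]$ and recall \eqref{lambda}. From now on, constants may depend on $t$, $p$ and the data, but not on $L$. The exponents $\nu_\pm$ are defined under $(\mathbf H)$ alone. We set
\[
Y_L^\pm(x)=\lambda^{\nu_\pm}\,\frac{\cS_L[P_L^\pm+R_L^\pm](t,x)}{\Gamma(t,L\mp x)},
\]
so that \eqref{split} is \eqref{repr}. We first write $Y_L^\pm(x)$ asymptotically as a product, and then find the joint limit of the factors.

\subsection*{Factorization of the error}

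The first factor is the $\cF_\tau$-measurable variable
\[
X_L^\pm=
\begin{cases}
\displaystyle\lambda\int_0^\infty e^{-\lambda z}g_L^\pm(z)\,dz&\text{if the end $\pm$ is not compatible},\\[8pt]
\displaystyle\lambda^{3/2}\iint J_L^\pm(r,y)\,\sigma(r,y,\hat u_L(r,y))\,W(dr,dy)&\text{if it is compatible}.
\end{cases}
\]
For the second factor, let $\cA'_L$ and $\cS'_L$ be the operators \eqref{A} with coefficients $1_{\{s>\tau\}}\alpha_L$ and $1_{\{s>\tau\}}\beta_L$. Write $\Gamma^z(s,y)=\Gamma(s,y-z)$, and set
\[
Z_L^\pm(x)=\frac{\cS'_L\Gamma^{\pm L}(t,x)}{\Gamma(t,L\mp x)} .
\]
By \eqref{bdg}, Lemma \ref{lmom} and Lemma \ref{lgr}(b), both factors are bounded in every $L^p(\Omega)$, uniformly in $L$.

The lines $\ell_\pm$ enter through the following consequence of \eqref{bridge}. If $0<r<s\le t$, $y=\ell_\pm(s)+\eta$ and $y'=\ell_\pm(r)+\eta'$, then
\begin{equation}\label{shear}
\frac{\Gamma(s-r,y-y')\,\Gamma^{\pm L}(r,y')}{\Gamma^{\pm L}(s,y)}=\Gamma\Big(\frac{r(s-r)}s,\ \eta'-\frac rs\eta\Big)=:q(s,\eta;r,\eta').
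\end{equation}
The right-hand side does not depend on $L$.

\begin{prop}\label{pfac}
Assume $(\mathbf H)$. For all $x\in\R$ and $p\ge2$,
\[
\lim_{L\to\infty}\|Y_L^\pm(x)-X_L^\pm Z_L^\pm(x)\|_p=0 .
\]
\end{prop}

\begin{proof}
We treat the end $+$ and omit the sign; the other end is symmetric.

If the end is not compatible, then $\nu=1$, and $\cS_LR_L$ contributes $O(\lambda^{-1/2})$ to $Y_L(x)$, by \eqref{SR} and Lemma \ref{lh}(b). In this case, set $F_L=P_L$ and $\gamma=0$. If the end is compatible, then $\cS_LP_L$ contributes $o(1)$, by \eqref{SP} and \eqref{comp2}. In this case, set $F_L=R_L$ and $\gamma=1/2$. In both cases $\nu=1+\gamma$. Define
\[
e_L=F_L-\lambda^{-\nu}X_L\,1_{\{s>\tau\}}\Gamma^L,\qquad w_L(s,y)=h_\gamma(s,L-y)+\lambda^{-\nu}\Gamma^L(s,y).
\]
Since $X_L$ is $\cF_\tau$-measurable, induction on $n$ gives
$\cA_L^n[X_L1_{\{s>\tau\}}\Gamma^L]=X_L1_{\{s>\tau\}}(\cA'_L)^n\Gamma^L$. It therefore suffices to prove that
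\begin{equation}\label{goal}
\|\cS_Le_L(t,x)\|_p=o(\lambda^{-\nu})\,\Gamma(t,L-x).
\end{equation}

The function $w_L$ is a weight in the sense of the Appendix. By Lemma \ref{lh}(b), for each fixed $(s,\eta)\in\,]0,t]\times\R$,
\begin{equation}\label{wray}
w_L(s,\ell(s)+\eta)\sim(1+m_\gamma)\,\lambda^{-\nu}\,\Gamma^L(s,\ell(s)+\eta),
\end{equation}
where the constant $m_\gamma$ does not depend on $(s,\eta)$. Call a family $(f_L)$ of random fields \emph{negligible} if the functions
\[
\phi_L(s,\eta)=\frac{\|f_L(s,\ell(s)+\eta)\|_p}{w_L(s,\ell(s)+\eta)}
\]
are uniformly bounded on $]0,t]\times\R$ and tend to $0$ pointwise.

\smallskip\noindent
\emph{Step 1: $(e_L)$ is negligible.} The uniform bound follows from \eqref{P}, \eqref{Rb} and the bound on $\|X_L\|_p$. Fix $(s,\eta)$, and put $y=\ell(s)+\eta$ and $d=L-y=2\lambda s-\eta$. For large $L$, we have $y\in D_L$ and $s>\tau$. If $F_L=P_L$, then by Lemma \ref{lh}(b),
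\[
\frac{|e_L(s,y)|}{\Gamma(s,d)}\le2\|u_0\|_\infty\int_0^\infty\Big|\frac{\Gamma(s,d+z)}{\Gamma(s,d)}-e^{-\lambda z}\Big|\,dz=o(\lambda^{-1}).
\]
If $F_L=R_L$, we apply \eqref{bdg} to the stochastic integrals and bound the drift as in Section \ref{s4}:
\[
\frac{\|e_L(s,y)\|_p}{\Gamma(s,d)}\le C\Big(\int_0^s\!\!\int_\R\Big|\frac{H_L(s-r;y,y')}{\Gamma(s,d)}-J_L(r,y')\Big|^2dy'\,dr\Big)^{1/2}+C\,\frac{h_2(s,d)}{\Gamma(s,d)} .
\]
The first term is $o(\lambda^{-3/2})$ by Lemma \ref{llayer}, and the second is $O(\lambda^{-3})$ by Lemma \ref{lh}(b).

\smallskip\noindent
\emph{Step 2: if $(f_L)$ is negligible, then so is $(\cA_Lf_L)$.} The uniform bound follows from Lemma \ref{lgr}(b). Fix $(s,\eta)$. With the notation \eqref{Q}, let
\[
Q_L(r,\eta')=Q_{w_L}\big(s,\ell(s)+\eta;\,r,\ell(r)+\eta'\big),\qquad0<r<s.
\]
By \eqref{shear} and \eqref{wray}, the probability densities $Q_L(r,\cdot)$ converge pointwise to the probability density $q(s,\eta;r,\cdot)$. By Scheff\'e's lemma, they converge in $L^1(\R)$. Hence, for $j=1,2$ and each $r$,
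\[
\int_\R Q_L(r,\eta')\,\phi_L(r,\eta')^j\,d\eta'\longrightarrow0 .
\]
These integrals are uniformly bounded, so dominated convergence in \eqref{Aest} gives the claim.

\smallskip\noindent
\emph{Step 3.} By Steps 1 and 2, $(\cA_L^ne_L)$ is negligible for each $n$. By Lemma \ref{lgr}(b), $\|\cA_L^ne_L\|_p\le C2^{-n}w_L$, with $C$ independent of $n$ and $L$. So $(\cS_Le_L)$ is negligible. Taking $(s,\eta)=(t,x)$ and using \eqref{wray} and $\ell(t)=0$, we obtain \eqref{goal}.
\end{proof}

\subsection*{Averaging along the lines $\ell_\pm$}

We now assume $(\mathbf H')$. In \eqref{ab} we choose
\[
\alpha_L=1_{D_L}\int_0^1\sigma'(u_L+\rho(u-u_L))\,d\rho,\qquad\beta_L=1_{D_L}\int_0^1b'(u_L+\rho(u-u_L))\,d\rho .
\]
For a bounded Borel set $A\subset\,]0,t[\,\times\R$, let
$A_L^\pm=\{(s,\ell_\pm(s)+\eta):(s,\eta)\in A,\ s>\tau\}$.

\begin{lemma}\label{lavg}
As $L\to\infty$, the following limits hold in $L^2(\Omega)$:
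\[
\iint_{A_L^\pm}\alpha_L^2\,dy\,ds\to\iint_A\bar\alpha_\pm(s)^2\,d\eta\,ds,\qquad
\iint_{A_L^\pm}\beta_L\,dy\,ds\to\iint_A\bar\beta_\pm(s)\,d\eta\,ds .
\]
\end{lemma}

\begin{proof}
We again treat the end $+$ and omit the sign. The difference $u-U$ satisfies $u-U=\Gamma(s,\cdot)*(u_0-c)+\cA(u-U)$, where the coefficients of $\cA$ are difference quotients of $\sigma$ and $b$. By Lemma \ref{lgr},
\[
\|u(s,y)-U(s,y)\|_2\le C\int_\R\Gamma(s,y-z)\,|u_0(z)-c|\,dz\longrightarrow0\qquad\text{as }y\to+\infty .
\]
Fix $(s,\eta)\in A$ and let $y=\ell(s)+\eta$. Since $0<s<t$, both $y$ and $L-y$ tend to $+\infty$. By the last display and Theorem \ref{t1}, $u(s,y)-U(s,y)$ and $u_L(s,y)-U(s,y)$ tend to $0$ in $L^2(\Omega)$. The law of $U(s,y)$ does not depend on $y$, and $\sigma'$ and $b'$ are bounded and uniformly continuous on compact sets. Therefore
\[
\alpha_L(s,y)^2-\sigma'(U(s,y))^2\to0,\qquad\beta_L(s,y)-b'(U(s,y))\to0\qquad\text{in }L^2(\Omega).
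\]
By dominated convergence, it remains to prove that for every bounded continuous $F$,
\begin{equation}\label{var}
\operatorname{Var}\iint_AF\big(U(s,\ell(s)+\eta)\big)\,d\eta\,ds\longrightarrow0 .
\end{equation}

We deduce decorrelation from localization, as in \cite{CJK}. Let $U^{y,M}$ be the solution on $[y-M,y+M]$ with Dirichlet conditions and initial value $c$. By Picard iteration, it depends only on the noise above that interval. By translation invariance,
\[
\delta_M(s):=\|F(U(s,y))-F(U^{y,M}(s,y))\|_2
\]
does not depend on $y$. By Theorem \ref{t1}, $\delta_M(s)\to0$ as $M\to\infty$. If $|y-y'|>2M$, then $U^{y,M}$ and $U^{y',M}$ are independent, so
\[
\big|\operatorname{Cov}\big(F(U(s,y)),F(U(s',y'))\big)\big|\le\|F\|_\infty\,(\delta_M(s)+\delta_M(s')).
\]
For $s\ne s'$, we have $|\ell(s)-\ell(s')|=L|s-s'|/t\to\infty$. Writing the variance as an integral of covariances over $A\times A$, we obtain \eqref{var} by dominated convergence.
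\end{proof}

\begin{lemma}\label{lclt}
Let $A$ and $B$ range over the bounded Borel subsets of $]0,t[\,\times\R$ and of $[0,T]\times\R$, respectively. Jointly for both signs, in the sense of finite-dimensional distributions,
\[
\Big(X_L^\pm,\ \iint_{A_L^\pm}\alpha_L\,dW,\ W(B)\Big)\longrightarrow\Big(X^\pm,\ \iint_A\bar\alpha_\pm\,dW^\pm,\ W(B)\Big).
\]
\end{lemma}

\begin{proof}
At an end that is not compatible, $X_L^\pm=\int_0^\infty e^{-\zeta}g_L^\pm(\zeta/\lambda)\,d\zeta\to(1-\epsilon_\pm)c_\pm$, by \eqref{g}. All the other variables are stochastic integrals with respect to $W$.

If $\iint\phi_L^2$ converges in probability to a constant $v$, then $\iint\phi_L\,dW$ converges in law to $N(0,v)$. Indeed, this integral is a Brownian motion evaluated at time $\iint\phi_L^2$, by the Dambis--Dubins--Schwarz theorem. By the Cram\'er--Wold device, it thus suffices to show that the $L^2([0,T]\times\R)$-inner products of the integrands converge in probability to the covariances of the limit.

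For two sets $A,A'$ and the same sign, this is Lemma \ref{lavg} applied to $A\cap A'$. The Lebesgue measures of $A_L^+\cap(A')_L^-$ and of $A_L^\pm\cap B$ tend to $0$, because $\ell_\pm(s)\to\pm\infty$ for $s<t$. For large $L$, the supports of $J_L^+$ and $J_L^-$ are disjoint from each other, from $A_L^\pm$ and from $B$.

It remains to consider the quadratic variation of $X_L^\pm$ at a compatible end, say $+$. It equals
\begin{equation}\label{qv}
\int_0^\lambda\!\!\int_{-\lambda}^\lambda e^{-2a-2|\zeta|}\,\sigma\big(\hat u_L(a\lambda^{-2},L+\zeta\lambda^{-1})\big)^2\,d\zeta\,da .
\end{equation}
Fix $a>0$ and $\zeta\in\R$, and put $r=a\lambda^{-2}$ and $y=L+\zeta\lambda^{-1}$. We have $\|u(r,y)-\Gamma(r,\cdot)*u_0(y)\|_2\le Cr^{1/4}$, so $u(r,y)\to c_+$ in $L^2(\Omega)$. If $\zeta\le0$, then \eqref{main} gives, for large $L$,
\[
\|u(r,y)-u_L(r,y)\|_2\le C\Big[\int_0^\infty\Gamma(r,z)\,|g_L^+(z)|\,dz+h_0(r,L)+r^{1/4}\Big].
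\]
Since $\Gamma(r,z)=\lambda\Gamma(a,\lambda z)\le C_a\lambda e^{-\lambda z}$, this tends to $0$ by \eqref{comp}. So $\hat u_L(r,y)\to c_+$ in $L^2(\Omega)$ for every $\zeta$. By Lemma \ref{lmom} and dominated convergence, \eqref{qv} tends to $\sigma(c_+)^2/2$ in $L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The map $(s,\eta)\mapsto(s,\ell_\pm(s)+\eta)$ preserves time and Lebesgue measure. Hence the pullback $\tilde W_L^\pm$ of $W$ under this map is a space-time white noise for $(\cF_s)$. Let $\tilde\alpha_L^\pm$ and $\tilde\beta_L^\pm$ be the pullbacks of $1_{\{s>\tau\}}\alpha_L$ and $1_{\{s>\tau\}}\beta_L$. By \eqref{shear}, the series defining $Z_L^\pm(x)$ is, term by term, the series \eqref{series} for the triple $(\tilde\alpha_L^\pm,\tilde\beta_L^\pm,\tilde W_L^\pm)$. The variable $Z^\pm(t,x)$ is the same series for the triple $(\bar\alpha_\pm,\bar\beta_\pm,W^\pm)$.

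Fix $x$ and $\varepsilon>0$. By Lemma \ref{lpoly}, for every $L$, the variable $Z_L^\pm(x)$ is within $\varepsilon$ in $L^2(\Omega)$ of one fixed polynomial in the variables $\iint_{A_L^\pm}\alpha_L\,dW$ and $\iint_{A_L^\pm}\beta_L$, where $A$ ranges over a fixed finite family. Likewise, $Z^\pm(t,x)$ is within $\varepsilon$ of the same polynomial in $\iint_A\bar\alpha_\pm\,dW^\pm$ and $\iint_A\bar\beta_\pm$. By Lemmas \ref{lavg} and \ref{lclt}, these polynomials converge in law, jointly with $X_L^\pm$ and $W$, for both signs and finitely many $x$. Letting $\varepsilon\to0$, we obtain
\[
(X_L^+,X_L^-,Z_L^+,Z_L^-,W)\longrightarrow\big(X^+,X^-,Z^+(t,\cdot),Z^-(t,\cdot),W\big)
\]
in the sense of finite-dimensional distributions. Proposition \ref{pfac} now gives the convergence of $(Y_L^+,Y_L^-,W)$ and the moment bounds.

Finally, $\Gamma(t,L+|x|)/\Gamma(t,L-|x|)=e^{-L|x|/t}$, so for $x\ne0$ the farther end is negligible in \eqref{split}. This proves \eqref{onept}. The moments converge by uniform integrability.
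\end{proof}

\section{Optimality and a special case}\label{s6}

Proposition \ref{pfac} uses only $(\mathbf H)$. It therefore yields lower bounds for random, inhomogeneous Lipschitz coefficients, with no restriction on the drift. We say that the end $\pm$ is \emph{nearest to $x$} if $\pm x\ge0$. Both ends are nearest to $0$.

\begin{thm}\label{t3}
Assume $(\mathbf H)$, and fix $t\in\,]0,T]$, $x\in\R$ and $p\ge1$. Consider either of the following cases:
\begin{enumerate}
\item[(a)] $\inf u_0>0$, and every end nearest to $x$ is a Dirichlet end. Set $\nu=1$.
\item[(b)] $|\sigma|\ge\sigma_0$ for a constant $\sigma_0>0$, and every end nearest to $x$ is compatible. Set $\nu=3/2$.
\end{enumerate}
Then there are $c,C\in\,]0,\infty[$ such that for all large $L$,
\[
c\,L^{-\nu}e^{-\frac{(L-|x|)^2}{4t}}\le\|u(t,x)-u_L(t,x)\|_p\le C\,L^{-\nu}e^{-\frac{(L-|x|)^2}{4t}} .
\]
\end{thm}

\begin{proof}
In case (a), $g_L^\pm\ge2\inf u_0$ on $]0,2L[$ at a nearest end. So this end is not compatible, and $\liminf X_L^\pm\ge2\inf u_0$. Thus $\nu_\pm=\nu$ at the nearest ends in both cases. Let $\Sigma_L$ be the sum of $X_L^\pm Z_L^\pm(x)$ over these ends. By \eqref{split} and Proposition \ref{pfac},
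\[
\Big\|\lambda^\nu\,\frac{u(t,x)-u_L(t,x)}{\Gamma(t,L-|x|)}-\Sigma_L\Big\|_p\longrightarrow0 .
\]
This gives the upper bound. For the lower bound, we show that $\liminf E|\Sigma_L|>0$. By Lemma \ref{lpos},
\begin{equation}\label{cond}
E[Z_L^\pm(x)\mid\cF_\tau]\ge e^{-Kt}.
\end{equation}
In case (a), $X_L^\pm$ is deterministic, so $\liminf E[\Sigma_L]\ge2e^{-Kt}\inf u_0$.

In case (b), we use H\"older's inequality in the form
\begin{equation}\label{hold}
E[V^2]\le(E|V|)^{2/3}\,(E[V^4])^{1/3}.
\end{equation}
Suppose first that $x\ne0$. By \eqref{cond}, $E|\Sigma_L|\ge e^{-Kt}E|X_L^\pm|$. Also, $\liminf E[(X_L^\pm)^2]\ge\sigma_0^2/2$, and the fourth moments are bounded. The claim follows from \eqref{hold}.

Now let $x=0$ and $V_L=X_L^+X_L^-$. On the event $\{V_L>0\}$, the two terms of $E[\Sigma_L\mid\cF_\tau]$ have the same sign. Hence, by \eqref{cond},
\begin{equation}\label{sq}
E|\Sigma_L|\ge2e^{-Kt}\,E\sqrt{\max(V_L,0)} .
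\end{equation}
The variables $X_L^\pm$ are the values at time $\tau$ of two orthogonal continuous martingales $M^\pm$. They satisfy $d\langle M^\pm\rangle_r\ge d\kappa(r)$, where $\kappa(r)=\sigma_0^2\lambda^3\int_0^r\int_\R(J_L^+)^2$. So $E[V_L]=0$, and by It\^o's formula,
\[
E[V_L^2]=E\int_0^\tau\big[(M_r^+)^2\,d\langle M^-\rangle_r+(M_r^-)^2\,d\langle M^+\rangle_r\big]\ge2\int_0^\tau\kappa\,d\kappa=\kappa(\tau)^2\longrightarrow\frac{\sigma_0^4}4 .
\]
Since $V_L$ is bounded in $L^4(\Omega)$, \eqref{hold} shows that $E[\max(V_L,0)]=\frac12E|V_L|$ is bounded below. Applying \eqref{hold} to $\sqrt{\max(V_L,0)}$ then bounds \eqref{sq} below.
\end{proof}

\begin{remark}
(a) If $u_0$ is bounded and Lipschitz with $\inf u_0>0$, then at any fixed $(t,x)$, the norm of the Neumann error is $O(L^{-1/2})$ times the norm of the Dirichlet error. This holds for all coefficients satisfying $(\mathbf H)$.

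(b) For merely bounded $u_0$, the power $L^{-1}$ cannot be improved at a Neumann end either. If $u_0(y)$ is the sign of $\sin(\pi y)$, such an end is not compatible, and $|X_L^\pm|\to2$ along the integers. When $\pm x>0$, \eqref{cond} gives the lower bound with $\nu=1$ along this sequence.
\end{remark}

We conclude with a case in which the constants are explicit. Let $\Phi$ be the standard Normal distribution function.

\begin{prop}[Linear coefficients]
Let $\sigma(v)=\kappa v$ with $\kappa>0$, $b(v)=\rho v$ with $\rho\in\R$, and $u_0\equiv1$. Set
\[
\Lambda=e^{\rho t}\Big(1+\kappa^2\sqrt{\pi t/2}\;e^{\kappa^4t/8}\,\Phi(\kappa^2\sqrt t/2)\Big)^{1/2}.
\]
For fixed $t>0$ and $x\ne0$, as $L\to\infty$,
\[
\frac{\|u(t,x)-u_L(t,x)\|_2}{\Gamma(t,L-|x|)}\sim
\begin{cases}
4\Lambda\,t/L&\text{for Dbc},\\
2\kappa\Lambda\,(t/L)^{3/2}&\text{for Nbc}.
\end{cases}
\]
\end{prop}

\begin{proof}
Here $\bar\alpha_\pm=\kappa$ and $\bar\beta_\pm=\rho$. So $e^{-\rho t}G^\pm$ is the parabolic Anderson model started from $\delta_0$, and its second moment, computed in \cite[Section 2]{CD}, gives $\|Z^\pm(t,x)\|_2=\Lambda$. Apply \eqref{onept}, with $X^\pm=2$ for Dbc and $X^\pm=\kappa N^\pm/\sqrt2$ for Nbc.
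\end{proof}

In this example, $\log Z^\pm$ is, up to centering and scaling, the narrow wedge solution of the KPZ equation. Its one-point law was computed in \cite{ACQ}.

\section{Comparing the Green's functions with the heat kernel}\label{s7}

The integrated estimates of \cite[Section 6]{CDS} do not give the sharp pre-factors, so we use pointwise ones. We start with the functions $h_\gamma$.

\begin{lemma}\label{lh}
(a) For $d\ge0$ and $\xi=d/\sqrt t$, the ratio of $h_\gamma(t,d)$ to $t^{\gamma/2}(1+\xi)^{-1-\gamma}e^{-\xi^2/4}$ lies between two positive constants that depend only on $\gamma$.

(b) Fix $s>0$ and $\eta\in\R$, and let $d=2\lambda s-\eta$. As $\lambda\to\infty$,
\[
\int_0^\infty z^\gamma\,\Big|\frac{\Gamma(s,d+z)}{\Gamma(s,d)}-e^{-\lambda z}\Big|\,dz=o(\lambda^{-1-\gamma}).
\]
Hence $h_\gamma(s,d)\sim m_\gamma\lambda^{-1-\gamma}\Gamma(s,d)$, where $m_\gamma=\int_0^\infty\zeta^\gamma e^{-\zeta}\,d\zeta$.

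(c) For $d\ge0$, with a universal constant $C$,
\[
\int_0^t\!\!\int_\R\Gamma(r,d+|z|)\,dz\,dr=h_2(t,d),\qquad\int_0^t\!\!\int_\R\Gamma^2(r,d+|z|)\,dz\,dr\le C\,h_{1/2}(t,d)^2 .
\]
\end{lemma}

\begin{proof}
(a) We have $h_\gamma(t,d)=(4\pi)^{-1/2}t^{\gamma/2}e^{-\xi^2/4}\int_0^\infty\zeta^\gamma e^{-\xi\zeta/2-\zeta^2/4}\,d\zeta$. For the upper bound, use $\zeta^2\ge2\zeta-1$. For the lower bound, restrict the integral to $\zeta\le(1+\xi)^{-1}$.

(b) Put $z=\zeta/\lambda$. The quotient of kernels equals $\exp\big(-\frac{d}{2s\lambda}\,\zeta-\frac{\zeta^2}{4s\lambda^2}\big)$. It tends to $e^{-\zeta}$, and it is at most $e^{-\zeta/2}$ for large $\lambda$. Apply dominated convergence.

(c) The first integral is $2\int_0^th_0(r,d)\,dr$. It equals $h_2(t,d)$, because $\partial_th_2=\partial_d^2h_2=2h_0$ and $h_2(0+,d)=0$.

The second integral is $\int_0^t(2\pi r)^{-1/2}h_0(r/2,d)\,dr$. Put $r=at$ with $0<a\le1$. By (a) and the inequality $1/a\ge2-a$,
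\[
h_0(r/2,d)\le C(1+\xi)^{-1}e^{-\xi^2/2}\,e^{-\xi^2(1-a)/2}.
\]
Splitting the integral at $a=1/2$ shows that $\int_0^1a^{-1/2}e^{-\xi^2(1-a)/2}\,da\le C(1+\xi)^{-2}$. So the second integral is at most $C\sqrt t\,(1+\xi)^{-3}e^{-\xi^2/2}$, and we conclude by (a).
\end{proof}

\begin{lemma}\label{lH}
There is $C=C(L_0)$ such that for $L>L_0$, $t>0$, $x\in D_L$ and $y\in\R$,
\[
|H_L^\pm(t;x,y)|\le C(1+\sqrt t)\,\Gamma\big(t,\,L\mp x+|y\mp L|\big).
\]
\end{lemma}

\begin{proof}
We treat the sign $+$. The claim is clear for $y\notin D_L$. For $y\in D_L$, we have $x\le y_1\le y_2\le\cdots$ and $y_1-x=L-x+|y-L|$. Hence $\Gamma(t,y_k-x)$ is nonincreasing in $k\ge1$.

For Dbc and Mbc, the partial sums of $(\epsilon_k)_{k\ge1}$, and those of $(\epsilon_{-k})_{k\ge1}$, are bounded by $2$ in absolute value. Summation by parts gives $|H_L^+|\le2\,\Gamma(t,y_1-x)$.

For Nbc, we use $y_k-y_1\ge2(k-2)L$ for $k\ge2$ to get
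\[
|H_L^+|\le\Big(1+\sum_{j\ge0}e^{-j^2L^2/t}\Big)\Gamma(t,y_1-x)\le\Big(2+\frac{\sqrt{\pi t}}{2L_0}\Big)\Gamma(t,y_1-x).\qedhere
\]
\end{proof}

\begin{lemma}\label{llayer}
Fix $0<s\le t$ and $\eta\in\R$. With the notation \eqref{lambda}, let $x=\ell_\pm(s)+\eta$ and $d=L\mp x=2\lambda s\mp\eta$. Then
\[
\lim_{L\to\infty}\lambda^3\int_0^s\!\!\int_\R\Big|\frac{H_L^\pm(s-r;x,y)}{\Gamma(s,d)}-J_L^\pm(r,y)\Big|^2\,dy\,dr=0 .
\]
\end{lemma}

\begin{proof}
We treat the sign $+$. Substitute $r=a/\lambda^2$ and $z=y-L=\zeta/\lambda$; the Jacobian cancels the factor $\lambda^3$. We have
\begin{equation}\label{ratio}
\frac{\Gamma(s-r,d+|z|)}{\Gamma(s,d)}=\sqrt{\frac s{s-r}}\,\exp\Big(-\frac{d^2r}{4s(s-r)}-\frac{2d|z|+z^2}{4(s-r)}\Big).
\end{equation}
For fixed $(a,\zeta)$, this tends to $e^{-a-|\zeta|}$. For large $L$, we have $d\ge\lambda s$ and $d^2\ge4s$, and then
\[
\sqrt{\frac s{s-r}}\le\exp\frac r{2(s-r)}\le\exp\frac{d^2r}{8s(s-r)} .
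\]
So \eqref{ratio} is at most $e^{-\lambda^2r/8-\lambda|z|/2}$ for all $r\in[0,s[$ and $z\in\R$. By Lemma \ref{lH}, the integrand in the statement is dominated by $Ce^{-a/4-|\zeta|}$.

For $y\in D_L$ and $k\ge2$, we have $y_k-x\ge d+2(k-1)L$. By the same bound, the terms $k\ge2$ in \eqref{H} contribute at most $\sum_{k\ge2}e^{-(k-1)\lambda L}$ to $H_L^+/\Gamma(s,d)$, and this tends to $0$. Therefore $H_L^+/\Gamma(s,d)$ and $J_L^+$ have the same pointwise limit, namely $(1_{\{\zeta>0\}}-\epsilon_+1_{\{\zeta\le0\}})e^{-a-|\zeta|}$. Dominated convergence completes the proof.
\end{proof}

\section{Appendix}\label{s8}

Here $W$ is a space-time white noise on an arbitrary filtered probability space, and $\alpha,\beta$ are random fields bounded by $K$. Define
\begin{equation}\label{A}
\begin{gathered}
\cA f(t,x)=\int_0^t\!\!\int_\R\Gamma(t-s,x-y)f(s,y)\,\big[\alpha(s,y)\,W(ds,dy)+\beta(s,y)\,ds\,dy\big],\\
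\cS f=\sum_{n\ge0}\cA^nf .
\end{gathered}
\end{equation}

\subsection*{A weighted Gronwall-type lemma}

A \emph{weight} is a function $w(t,x)=\int\Gamma(t,x-z)\,\mu(dz)$ that is finite on $]0,T]\times\R$, where $\mu$ is a nonzero nonnegative measure. Positive constants are weights. For $0<s<t$, set
\begin{equation}\label{Q}
Q_w(t,x;s,y)=\frac{\Gamma(t-s,x-y)\,w(s,y)}{w(t,x)} .
\end{equation}
The next lemma is a version, with drift and random coefficients, of the moment bounds in \cite{CD}.

\begin{lemma}\label{lgr}
Let $w$ be a weight and let $p\ge2$.

(a) $Q=Q_w(t,x;s,\cdot)$ is a probability density. If $\phi=\|f\|_p/w$ is bounded, then
\begin{equation}\label{Aest}
\frac{\|\cA f(t,x)\|_p}{w(t,x)}\le2K\sqrt p\,\Big(\int_0^t\Big(\frac1{\sqrt s}+\frac1{\sqrt{t-s}}\Big)\int_\R Q\phi^2\,dy\,ds\Big)^{1/2}+K\int_0^t\!\!\int_\R Q\phi\,dy\,ds .
\end{equation}

(b) There is $C_K$, depending only on $K$, with the following property. If $\theta\ge C_Kp^2$ and $\|f\|_p\le e^{\theta t}w$, then $\|\cA^nf\|_p\le2^{-n}e^{\theta t}w$ for all $n$. Hence $v=\cS f$ solves $v=f+\cA v$, and $\|\cS f\|_p\le2e^{\theta t}w$.

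(c) If $v=f+\cA v$ and $\|v\|_p$ is bounded by some weight, then $v=\cS f$.
\end{lemma}

\begin{proof}
(a) Completing the square gives the Brownian bridge identity
\begin{equation}\label{bridge}
\Gamma(t-s,x-y)\,\Gamma(s,y-z)=\Gamma(t,x-z)\,\Gamma\Big(\frac{s(t-s)}t,\ y-z-\frac st(x-z)\Big).
\end{equation}
Integrating against $\mu(dz)$ shows that $Q$ is a mixture of translates of $\Gamma(s(t-s)/t,\cdot)$. So it is a probability density, bounded by $(\frac1s+\frac1{t-s})^{1/2}\le s^{-1/2}+(t-s)^{-1/2}$. Now apply \eqref{bdg} and Minkowski's inequality.

(b) We have $\int_0^te^{-2\theta(t-s)}(s^{-1/2}+(t-s)^{-1/2})\,ds\le5\theta^{-1/2}$; for the two terms, treat $s\le1/\theta$ and $t-s\le1/\theta$ separately. If $\phi\le e^{\theta s}$, the right-hand side of \eqref{Aest} is thus at most $K(2\sqrt{5p}\,\theta^{-1/4}+\theta^{-1})e^{\theta t}$. This is at most $e^{\theta t}/2$ when $\theta\ge C_Kp^2$. Iterate.

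(c) Write $v=\sum_{k<n}\cA^kf+\cA^nv$, and apply (b) to $v$.
\end{proof}

\subsection*{Polynomial approximation}

Fix $z_0=(t,x)$ with $t>0$. Write $z_i=(s_i,\eta_i)$ and $\Delta_n=\{(z_1,\dots,z_n):t>s_1>\dots>s_n>0\}$. With $q$ as in \eqref{shear}, define $f_n=\prod_{i=1}^nq(z_{i-1};z_i)$ on $\Delta_n$. Let $\Theta_1(dz)=\beta(z)\,dz$ and $\Theta_2(dz)=\alpha(z)\,W(dz)$. For $\iota\in\{1,2\}^n$, let $I_\iota(f)$ be the iterated integral of $f$ over $\Delta_n$, taken first against $\Theta_{\iota_n}(dz_n)$ and last against $\Theta_{\iota_1}(dz_1)$. By \eqref{bridge},
\begin{equation}\label{series}
Z:=\frac{\cS\Gamma(t,x)}{\Gamma(t,x)}=1+\sum_{n\ge1}\ \sum_{\iota\in\{1,2\}^n}I_\iota(f_n).
\end{equation}

\begin{lemma}\label{lpoly}
For every $\varepsilon>0$, there are bounded rectangles $A_1,\dots,A_m\subset\,]0,t[\,\times\R$ and a polynomial $\Pi$, all depending only on $(t,x,K,\varepsilon)$, such that
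\[
\big\|Z-\Pi\big(\Theta_1(A_1),\Theta_2(A_1),\dots,\Theta_1(A_m),\Theta_2(A_m)\big)\big\|_2\le\varepsilon .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lgr}(b), the $n$-th term of \eqref{series} has $L^2(\Omega)$-norm at most $2^{-n}e^{4C_Kt}$. So it suffices to approximate each $I_\iota(f_n)$.

Let $|f|_\iota$ be the mixed norm obtained by taking the $L^{\iota_n}$-norm in $z_n$, then the $L^{\iota_{n-1}}$-norm in $z_{n-1}$, and so on. The It\^o isometry and Minkowski's inequality give
\[
\|I_\iota(f)\|_2\le K^n|f|_\iota .
\]
The integral of $q(s,\eta;\cdot)$ over $]0,s[\,\times\R$ is $s$, and that of its square is $\sqrt{\pi s/8}$. Hence $|f_n|_\iota<\infty$.

By dominated convergence, $f_n$ can be approximated in $|\cdot|_\iota$ by a bounded function that vanishes outside a bounded open set $O\subset\Delta_n$. For functions vanishing outside $O$, the norm $|\cdot|_\iota$ is at most a constant times the norm of $L^2(O)$. The indicators of products of rectangles $A_1\times\dots\times A_n\subset O$ span a dense subspace of $L^2(O)$. In such a product, $A_{i+1}$ precedes $A_i$ in time, so
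\[
I_\iota(1_{A_1\times\dots\times A_n})=\prod_{i=1}^n\Theta_{\iota_i}(A_i).
\]
None of these approximations depends on $(\alpha,\beta,W)$.
\end{proof}

\subsection*{A lower bound for the conditional mean}

We use the maximum principle for equations driven by finitely many independent Brownian motions $B_j$ (see \cite{Kr}). If $\beta,\gamma_1,\dots,\gamma_n$ are bounded random fields, then the equation
\[
df=(\partial_y^2f+\beta f)\,ds+\sum_{j\le n}\gamma_jf\,dB_j,
\]
with a nonnegative initial value in $L^2(\R)$, has a unique solution in $L^2(\Omega;C_sL^2_y\cap L^2_sH^1_y)$, and this solution is nonnegative. It also satisfies the mild form of the equation.

\begin{lemma}\label{lpos}
Let $0<\tau<t$, and suppose that $\alpha$ and $\beta$ vanish for $s\le\tau$. Let $G=\cS\Gamma^z$, where $\Gamma^z(s,y)=\Gamma(s,y-z)$. Then
\[
E[G(t,x)\mid\cF_\tau]\ge e^{-Kt}\,\Gamma(t,x-z)\quad\text{a.s.}
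\]
\end{lemma}

\begin{proof}
We may take $z=0$. By Lemma \ref{lgr}, $\|G\|_2\le C\Gamma$.

We first show that $G\ge0$ for almost all $(s,y,\omega)$. For $s\le\tau$, we have $G=\Gamma$. Let $(\psi_j)$ be an orthonormal basis of $L^2(\R)$ consisting of bounded functions, and let $B_j(s)=\int_0^s\int_\R\psi_j\,dW$. Let $G_n\ge0$ solve the above equation on $[\tau,t]$, with $\gamma_j=\alpha\psi_j$ and $G_n(\tau,\cdot)=\Gamma(\tau,\cdot)$. Expanding the stochastic integral in the basis $(\psi_j)$ shows that $G$ satisfies the same mild equation with $n=\infty$.

Set $\phi_n(s)=\int_\R\|G_n(s,y)-G(s,y)\|_2^2\,dy$, which is bounded on $[\tau,t]$. By Bessel's inequality,
\[
\phi_n(s)\le3\rho_n(s)+C\int_\tau^s\frac{\phi_n(r)}{\sqrt{s-r}}\,dr,
\]
where $C$ does not depend on $n$, and
\[
\rho_n(s)=\sum_{j>n}\int_\R\int_\tau^sE\big[\langle\Gamma(s-r,y-\cdot)\,\alpha(r,\cdot)\,G(r,\cdot),\psi_j\rangle^2\big]\,dr\,dy .
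\]
By Parseval's identity, $\rho_0$ is bounded on $[\tau,t]$, so $\rho_n\downarrow0$. Multiply the inequality by $e^{-\theta s}$ with $\theta$ large, and integrate. This gives $\int_\tau^t\phi_n\le C\int_\tau^t\rho_n\to0$. Hence $G\ge0$ almost everywhere.

Now let $B\in\cF_\tau$ and $m(s,y)=E[1_BG(s,y)]$. By positivity, $E[1_B\beta G]=\tilde\beta m$ almost everywhere, for a deterministic function $\tilde\beta$ with $|\tilde\beta|\le K$. The stochastic integral in $\cA G$ has conditional mean zero given $\cF_\tau$, so
\[
m(s,y)=P(B)\,\Gamma(s,y)+\int_0^s\!\!\int_\R\Gamma(s-r,y-y')\,\tilde\beta(r,y')\,m(r,y')\,dy'\,dr .
\]
Apply Lemma \ref{lgr}(c) and \eqref{series} with coefficients $(0,\tilde\beta)$. The functions $f_n$ are the finite-dimensional densities of a Brownian bridge $\mathbf b$ from $(0,0)$ to $(t,x)$. Therefore
\[
m(t,x)=P(B)\,\Gamma(t,x)\,E\Big[\exp\int_0^t\tilde\beta(s,\mathbf b_s)\,ds\Big]\ge P(B)\,e^{-Kt}\,\Gamma(t,x).
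\]
Since $B\in\cF_\tau$ is arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKQ} T. Alberts, K. Khanin and J. Quastel, \emph{The intermediate disorder regime for directed polymers in dimension $1+1$}, Ann. Probab. \textbf{42} (2014), 1212--1256.

\bibitem{AG} R. Altmeyer and S. Gaudlitz, \emph{Nonparametric Bayesian inference for stochastic reaction-diffusion equations}, arXiv:2507.06857.

\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel, \emph{Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions}, Comm. Pure Appl. Math. \textbf{64} (2011), 466--537.

\bibitem{BW} D. Brockington and J. Warren, \emph{At the edge of a cloud of Brownian particles}, arXiv:2208.11952.

\bibitem{Ca} D. Candil, Localization errors of the stochastic heat equation. Thesis no.~7742, EPFL, 2022.

\bibitem{CDS} D. Candil, R.C. Dalang and M. Sanz-Sol\'e, \emph{Asymptotic behavior of the stochastic heat equation over large intervals}, arXiv:2509.02504, version of June 22, 2026.

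\bibitem{CD} L. Chen and R.C. Dalang, \emph{Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions}, Ann. Probab. \textbf{43} (2015), 3006--3051.

\bibitem{CJK} D. Conus, M. Joseph and D. Khoshnevisan, \emph{On the chaotic character of the stochastic heat equation, before the onset of intermittency}, Ann. Probab. \textbf{41} (2013), 2225--2260.

\bibitem{CG} I. Corwin and Y. Gu, \emph{Kardar--Parisi--Zhang equation and large deviations for random walks in weak random environments}, arXiv:1606.07332.

\bibitem{DS} R.C. Dalang and M. Sanz-Sol\'e, Stochastic partial differential equations, space-time white noise and random fields. Springer, Cham, 2026.

\bibitem{DDP} S. Das, H. Drillick and S. Parekh, \emph{Multiplicative SHE limit of random walks in space-time random environments}, arXiv:2311.09151.

\bibitem{FK} M. Foondun and D. Khoshnevisan, \emph{Intermittence and nonlinear parabolic stochastic partial differential equations}, Electron. J. Probab. \textbf{14} (2009), 548--568.

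\bibitem{GG1} M. Gerencs\'er and I. Gy\"ongy, \emph{Localization errors in solving stochastic partial differential equations in the whole space}, Math. Comp. \textbf{86} (2017), 2373--2397.

\bibitem{GG2} M. Gerencs\'er and I. Gy\"ongy, \emph{A Feynman--Kac formula for stochastic Dirichlet problems}, Stochastic Process. Appl. \textbf{129} (2019), 995--1012.

\bibitem{Kh} D. Khoshnevisan, Analysis of stochastic partial differential equations. CBMS Regional Conference Series in Mathematics \textbf{119}, Amer. Math. Soc., 2014.

\bibitem{Kr} N.V. Krylov, \emph{Maximum principle for SPDEs and its applications}. In Stochastic differential equations: theory and applications, World Scientific, 2007, 311--338.

\bibitem{Ra} V. Radchenko, \emph{Asymptotic properties of the heat equation driven by stochastic measure}, arXiv:2607.22374.

\end{thebibliography}
\end{document}
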